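\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\cun}{\mathcal{C}^\infty}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Mci}{M^\circ}
\newcommand{\tD}{\tilde{D}}
\newcommand{\tM}{\tilde{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}

\begin{document}

\title[The eta function on manifolds with cusps]{A short proof of the
regularity of the eta function on manifolds with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

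\begin{abstract}
Loya, Moroianu and Park showed that conformal cusps with invertible boundary
operator create no new poles in the eta function of a twisted Dirac operator,
and that this function is entire for homogeneous bundles over hyperbolic
manifolds. We derive both statements from finite propagation speed and two
elementary symmetries. The same argument shows that the eta function vanishes
at the negative odd integers.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Atiyah, Patodi and Singer \cite{aps} measured the spectral asymmetry of a
self-adjoint elliptic operator $D$ by means of the series
\[
\eta(D,s)=\sum_{\lambda\neq0}\sign(\lambda)\,|\lambda|^{-s},
\qquad \Re(s)\gg0,
\]
taken over the eigenvalues with their multiplicities. For a twisted Dirac
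operator on a closed spin manifold of odd dimension, Bismut and Freed \cite{bf}
proved that its meromorphic continuation has no pole with $\Re(s)>-2$.

On a noncompact manifold the series need not make sense. B\"ar \cite{bar} found
that the Dirac spectrum of a hyperbolic manifold of finite volume is discrete
exactly when the cross-sections of the cusps carry no harmonic spinors, and
Moroianu \cite{wlom} obtained discreteness and Weyl laws for a class of metrics
which includes the following ones. Let $M$ be a compact spin manifold of odd
dimension $n$, with boundary $N$ and collar $[0,\epsilon)_x\times N$. Its
interior $\Mci$ has \emph{conformal cusps} if it carries a metric given on the
collar by
\begin{equation}\label{metric}
g_p=x^{2p}\Big(\frac{dx^2}{x^4}+h\Big),\qquad p>0,
\end{equation}
with $h$ a fixed metric on $N$. Hyperbolic cusps correspond to $p=1$ and $h$
flat, while for $p>1$ the metric is incomplete. Let $\Sigma$ be the spinor
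bundle, $E\to M$ a Hermitian bundle with unitary connection, and $D$ the Dirac
operator of $g_p$ on $\Sigma\otimes E$. We call $E$ \emph{of product type} if,
over the collar, it is pulled back from $N$ together with its metric and
connection.

\begin{assumption}\label{a1}
The Dirac operator of $(N,h)$, for the induced spin structure and twisted by
$E|_N$, is invertible.
\end{assumption}

Our purpose is to give a short proof of the following result. Its two numbered
statements are the main theorem of Loya, Moroianu and Park \cite{lmp}.

\begin{mtheorem}
Let $\Mci$ be a spin manifold of odd dimension with conformal cusps, and
suppose that Assumption \ref{a1} holds.
\begin{enumerate}
\item If $E$ is of product type, then $\eta(D,s)$ extends meromorphically to
$\cz$. Its poles are simple and belong to $\{-2,-4,\ldots\}$. In particular it
is regular for $\Re(s)>-2$.
\item If $p=1$, $\Mci$ is hyperbolic of finite volume and $E$ is a homogeneous
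bundle with its canonical connection, then $\eta(D,s)$ is entire.
\end{enumerate}
In both cases $\eta(D,s)$ vanishes at $s=-1,-3,-5,\ldots$
\end{mtheorem}

The last assertion was expected in \cite[Section 6]{lmp} and left open there in
this generality. In (2) we do not require $E$ to be of product type, a
condition which the canonical connection satisfies only when it is flat.

The proof in \cite{lmp}, the only one known to us, places the complex powers of
$D^2$ in the cusp pseudodifferential calculus, continues a trace in two complex
variables, and computes its residues in each variable. The hyperbolic case uses
in addition the Plancherel theorem for $\mathrm{Spin}(n,1)$, characters of the
principal series and branching rules. We need none of these tools. Apart from
textbook material, we use only the local theorem of Bismut and Freed on
\emph{closed} manifolds, which is also an input of \cite{lmp}, and we use it
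only for (1).

We compute $\Tr\phi(D)$ for odd functions $\phi$ whose Fourier transform has
small support. Such operators propagate over a short distance only, a principle
due to Cheeger, Gromov and Taylor \cite{cgt}. On the cusps there is a unitary
involution which anticommutes with $D$, so the cusps contribute exactly zero to
the trace, and what remains can be computed on a closed manifold. This gives
(1). For (2), a deck transformation which moves a point only slightly commutes
with a reflection fixing that point. Reflections change the sign of $D$, so the
whole trace is zero.

Both symmetries have a history. Our involution is the unitary part of the
tangential operator used in \cite[Section 5]{lmp} to cancel the residues at
infinity, and a similar cancellation on product collars underlies the work of
Douglas and Wojciechowski \cite{dw} and M\"uller \cite{mu} on boundary value
problems. The fact that the geodesic symmetry of odd-dimensional hyperbolic
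space reverses the Dirac operator appears in \cite{ms} and \cite{bar}. For
untwisted spinors and neat lattices, Park \cite{park} proved by computing
weighted orbital integrals that the unipotent terms of the odd Selberg trace
formula vanish. The reflection argument is a pointwise counterpart of his
result.

Section \ref{sec-wave} reduces the problem to the computation of $\Tr\phi(D)$.
Parts (1) and (2) are proved in Sections \ref{sec-cusp} and \ref{sec-hyper}.
For the eta function to be defined at all, $D$ must be essentially self-adjoint
with a polynomial bound on the number of eigenvalues. This is known from
\cite{wlom} through the cusp calculus, and we prove it directly in Appendix
\ref{sec-spec}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The odd heat trace and the wave group}\label{sec-wave}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

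Put $\psi_t(\lambda)=\lambda e^{-t\lambda^2}$. The result that we quote about
closed manifolds is the following.

\begin{theorem}[Bismut--Freed]\label{thbf}
Let $\tD$ be the Dirac operator of a closed spin manifold of odd dimension $n$,
twisted by a Hermitian bundle with unitary connection. There are smooth
functions $a_j$ such that, as $t\to0$ and uniformly in $y$,
\[
\tr\big(\psi_t(\tD)(y,y)\big)\sim\sum_{j\geq0}a_j(y)\,t^{j+\frac12}.
\]
\end{theorem}

Indeed, an expansion in the powers $t^{k-n/2}$, with $k$ an integer, is
classical \cite[Lemma 1.9.1]{gil}, and the left-hand side is $O(t^{1/2})$ by
\cite[Theorem 2.4]{bf}.

For a self-adjoint operator $D$, let $\cN_D(\lambda)$ be the rank of its
spectral projection for $[-\lambda,\lambda]$. We say that $D$ has
\emph{polynomial growth} if $\cN_D$ is bounded by a polynomial. In that case
$(1+D^2)^{-k}$ is of trace class for large $k$, so $\phi\mapsto\phi(D)$ is
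continuous from the Schwartz space $\cS(\rz)$ to the trace class. For
$\delta>0$ set
\[
\cS_\delta=\{\phi\in\cS(\rz):\ \phi\text{ is odd and }
\supp\hat\phi\subset[-\delta,\delta]\}.
\]

\begin{proposition}\label{mellin}
Let $D$ have polynomial growth, and let $T$ be a tempered distribution such
that $T(\psi_t)\sim\sum_{j\geq0}\alpha_jt^{j+1/2}$ as $t\to0$. Suppose that for
some $\delta>0$,
\[
\Tr\phi(D)=T(\phi)\qquad\text{for all }\phi\in\cS_\delta.
\]
Then $\eta(D,s)$ extends meromorphically to $\cz$, with at most simple poles at
those points $s=-2j-2$ for which $\alpha_j\neq0$, and no other poles. It
vanishes at the negative odd integers.
\end{proposition}

\begin{proof}
The Fourier transform $\hat\psi_t(\xi)$ is a constant multiple of
$t^{-3/2}\xi e^{-\xi^2/4t}$. Take an even function
$\zeta\in\cun_c(-\delta,\delta)$ equal to $1$ near $0$, and write
$\hat\psi_t=\zeta\hat\psi_t+(1-\zeta)\hat\psi_t$. This splits $\psi_t$ into an
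element of $\cS_\delta$ and a function all of whose Schwartz seminorms are
$O(t^k)$ for every $k$. Hence $\Tr\psi_t(D)$ has the same expansion as
$T(\psi_t)$. For large $\Re(s)$,
\[
\Gamma\big(\tfrac{s+1}{2}\big)\,\eta(D,s)
=\int_0^\infty t^{\frac{s-1}{2}}\Tr\psi_t(D)\,dt .
\]
The integral over $[1,\infty)$ is entire, because the trace decays
exponentially. Over $[0,1]$, the term $\alpha_jt^{j+1/2}$ contributes
$2\alpha_j/(s+2j+2)$, and a remainder $O(t^k)$ contributes a function
holomorphic for $\Re(s)>-2k-1$. Finally, $1/\Gamma(\frac{s+1}{2})$ is entire
and vanishes at $s=-1,-3,\ldots$
\end{proof}

The advantage of $\cS_\delta$ is that for $\phi$ in this space,
\begin{equation}\label{fourier}
\phi(D)=\frac1{2\pi}\int_{-\delta}^{\delta}\hat\phi(t)\,e^{itD}\,dt .
\end{equation}
On complete manifolds, Dirac operators are essentially self-adjoint and
$e^{itD}$ has unit propagation speed \cite{ch}. Since $g_p$ may be incomplete,
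we recall the energy estimate in the form we need. We write $c$ for Clifford
multiplication and omit bundles from the notation for spaces of sections.

\begin{lemma}\label{speed}
Let $D$ be a twisted Dirac operator which is essentially self-adjoint on
$\cun_c$. For $u\in\cun_c$, the support of $e^{itD}u$ lies within distance
$|t|$ of $\supp u$.
\end{lemma}

\begin{proof}
Fix $a,R>0$ and let $f=a\min(\dist(\cdot,\supp u),R)$. As $\cun_c$ is a core,
the bounded Lipschitz function $e^{2f}$ preserves $\Dom(D)$, and
$[D,e^{2f}]=2e^{2f}c(df)$. Thus $u_t=e^{itD}u$ satisfies
$\big|\frac{d}{dt}\|e^fu_t\|^2\big|\leq2a\|e^fu_t\|^2$, whence
$\|e^fu_t\|\leq e^{a|t|}\|u\|$. The $L^2$ norm of $u_t$ over the set
$\{\dist(\cdot,\supp u)\geq R\}$ is therefore at most $e^{a(|t|-R)}\|u\|$. For
$R>|t|$, let $a\to\infty$.
\end{proof}

We shall combine this with uniqueness for the wave equation: a $C^1$ curve
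$v_t$ in $L^2$, with values in $\Dom(D)$ and with $\dot v_t=iDv_t$, equals
$e^{itD}v_0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cancellation on conformal cusps}\label{sec-cusp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $E$ is of product type and Assumption \ref{a1} holds. On the
union $Z=(0,\epsilon)\times N$ of the cusps we use the arc length $r$ and the
weight $w$ given by
\[
r=\int_x^\epsilon y^{p-2}\,dy\in(0,L),\qquad w=x^{-p},
\]
where $L\leq\infty$. Then $g_p=dr^2+w^{-2}h$, and $M_a=\Mci\setminus\{r>a\}$ is
compact for $0<a<L$.

The Dirac operator of the cylindrical metric $x^{-2p}g_p$ on $Z$ is
$D_c=-\nu x^2\partial_x+B$. Here $\nu$ is Clifford multiplication by the unit
normal, and the tangential operator $B$ is the invertible Dirac operator of
Assumption \ref{a1}. They are independent of $x$ and satisfy
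\begin{equation}\label{cliff}
\nu^*=-\nu,\qquad\nu^2=-1,\qquad B^*=B,\qquad\nu B=-B\nu .
\end{equation}
The conformal change formula \cite[Proposition 1.3]{hit} reads
$D=x^{-p(n+1)/2}D_c\,x^{p(n-1)/2}$. Multiplication by $x^{p(n-1)/2}$ identifies
$L^2(Z)$ unitarily with $L^2\big((0,L),dr;L^2(N)\big)$. Under this
identification, which we use from now on,
\begin{equation}\label{normal}
D=\nu\,\partial_r+w(r)B\qquad\text{on }Z.
\end{equation}
The next statement is deduced from \eqref{normal} in Appendix \ref{sec-spec}.

\begin{proposition}\label{growth}
The operator $D$ is essentially self-adjoint on $\cun_c(\Mci)$ and has
polynomial growth.
\end{proposition}

Fix $\delta>0$ with $4\delta<L$. Choose a closed spin manifold $\tM$ with a
twisting bundle which contains $M_{4\delta}$ with all its geometric data. For
instance, double $M$ and extend the metric and the connection from
$M_{4\delta}$ by a partition of unity. Let $\tD$ be the twisted Dirac operator
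of $\tM$, and $P$ the operator of multiplication by the characteristic function
of $M_{2\delta}$.

\begin{proposition}\label{local}
For every $\phi\in\cS_\delta$ we have $\Tr\phi(D)=\Tr\big(P\phi(\tD)P\big)$.
\end{proposition}

\begin{proof}
We compute the trace separately over $\{r>2\delta\}$ and over the interior of
$M_{2\delta}$, using orthonormal bases of smooth compactly supported sections
of these two open sets.

By \eqref{cliff},
\[
J=\nu B|B|^{-1}
\]
is a unitary involution of $L^2(N)$ which anticommutes with $\nu$ and with $B$.
Let it act on $L^2(Z)$ slice by slice. It commutes with functions of $r$ and
with $B^2$, so it preserves $\cun_c(Z)$, and there $JD=-DJ$ by \eqref{normal}.
An element $v\in\Dom(D)$ supported in $\{r\geq\delta\}$ is a limit of elements
of $\cun_c(Z)$ in the graph norm, as one sees by cutting off an approximating
sequence. Hence $Jv\in\Dom(D)$ and $DJv=-JDv$.

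Let $u\in\cun_c(\{r>2\delta\})$ and $|t|\leq\delta$. By Lemma \ref{speed} the
above applies to $v=e^{itD}u$, and uniqueness gives $Je^{itD}u=e^{-itD}Ju$.
Since $\phi$ is odd, \eqref{fourier} yields $J\phi(D)u=-\phi(D)Ju$, so that
\[
\langle\phi(D)Ju,Ju\rangle=-\langle\phi(D)u,u\rangle .
\]
When $u$ runs through an orthonormal basis of $L^2(\{r>2\delta\})$, so does
$Ju$. This part of the trace thus equals its negative, and vanishes.

Now let $u$ be smooth and supported in the interior of $M_{2\delta}$. For
$|t|\leq\delta$, the smooth section $e^{it\tD}u$ is supported in $M_{3\delta}$,
where $\tD=D$. By uniqueness it equals $e^{itD}u$. Therefore
$\phi(D)u=\phi(\tD)u$, and the remaining part of the trace is
$\Tr(P\phi(\tD)P)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem in case (1)]
The functional
\[
T(\phi)=\Tr\big(P\phi(\tD)P\big)
=\int_{M_{2\delta}}\tr\big(\phi(\tD)(y,y)\big)\,dy
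\]
is a tempered distribution, by the Weyl law on $\tM$. Theorem \ref{thbf} and
Propositions \ref{growth} and \ref{local} supply the hypotheses of Proposition
\ref{mellin}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reflections and homogeneous bundles over hyperbolic manifolds}
\label{sec-hyper}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Realize $\hh^n$ as the sheet of the hyperboloid in $\rz^{n,1}$ through a unit
timelike vector $o$. Let $G=\mathrm{Spin}(n,1)$ be the double cover of
$\mathrm{SO}_0(n,1)$ inside the Clifford algebra, acting on vectors by
$g\cdot v=gvg^{-1}$. The stabilizer of $o$ is $K=\mathrm{Spin}(o^\perp)$.

A connected hyperbolic spin manifold of finite volume has the form
$\Mci=\Gamma\backslash G/K$, where $\Gamma\subset G$ is the lift of the deck
group determined by the spin structure. A \emph{homogeneous bundle} is a bundle
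$E=(\Gamma\backslash G)\times_\tau V_\tau$ associated to a finite-dimensional
unitary representation $\tau$ of $K$. Its canonical connection $\nabla$ is
induced by the Levi-Civita connection. We keep the notation $Z$, $r$, $M_a$ of
Section \ref{sec-cusp}, with $p=1$.

\begin{lemma}\label{growth2}
Under Assumption \ref{a1}, the Dirac operator $D$ twisted by a homogeneous
bundle is essentially self-adjoint and has polynomial growth.
\end{lemma}

\begin{proof}
Extend $x$ to a smooth positive function on $\Mci$, and identify the
orthonormal frames of $g_1$ and $x^{-2}g_1$ by rescaling. The Levi-Civita
connection of $x^{-2}g_1$ induces a unitary connection $\nabla^0$ on $E$, which
is of product type because this metric is cylindrical on $Z$. Evaluated on a
vector $X$, the two Levi-Civita connection forms differ by
$X\wedge\operatorname{grad}\log x\in\mathfrak{so}(n)$. As $|d\log x|_{g_1}=1$
on $Z$, we get
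\[
|\nabla_X-\nabla^0_X|\leq C|X|_{g_1}.
\]
For $X$ tangent to $N$ the right-hand side is $Cx|X|_h$, so $\nabla$ and
$\nabla^0$ induce the same connection on the boundary $x=0$. Thus Proposition
\ref{growth} applies to the Dirac operator $D^0$ of $g_1$ twisted by
$\nabla^0$. The same inequality shows that the symmetric operator $D-D^0$ is
bounded. Hence $D$ is essentially self-adjoint, and
$\cN_D(\lambda)\leq\cN_{D^0}(\lambda+\|D-D^0\|)$ by the min-max principle.
\end{proof}

Let $(\rho,V)$ be the tensor product of the spin representation with $\tau$.
Sections of $\Sigma\otimes E$ over $\hh^n$ are functions $u:G\to V$ with
$u(gk)=\rho(k)^{-1}u(g)$ for $k\in K$. On such functions the Dirac operator is
\begin{equation}\label{dh}
D_\hh=\sum_{i=1}^n c(X_i)\,X_i ,
\end{equation}
where $\mathfrak g=\mathfrak k\oplus\mathfrak p$ is the Cartan decomposition,
and the $X_i$ form an orthonormal basis of $\mathfrak p\cong T_o\hh^n$ and act
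as left-invariant vector fields. Let $\phi\in\cS_\delta$ for some $\delta>0$.
The operator $\phi(D_\hh)$ commutes with $G$ and is smoothing by elliptic
regularity. Its kernel is therefore $\kappa(g^{-1}g')$, for a unique smooth
function $\kappa:G\to\mathrm{End}(V)$ such that
\begin{equation}\label{equiv}
\kappa(kgk')=\rho(k)\kappa(g)\rho(k'),\qquad k,k'\in K.
\end{equation}
By \eqref{fourier} and Lemma \ref{speed}, $\kappa(g)=0$ if
$\dist(o,g\cdot o)>\delta$.

\begin{lemma}\label{reflect}
If $g\in G$ preserves a half-space of $\hh^n$ whose boundary contains $o$, then
$\tr\kappa(g)=0$.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_n$ be an orthonormal basis of $o^\perp$ and
$\omega=e_1\cdots e_n$. Since $n$ is odd, $\omega$ commutes with each $e_i$ and
anticommutes with $o$. So $\theta(g)=\omega g\omega^{-1}$ is the Cartan
involution: it fixes $K$ pointwise and acts by $-1$ on
$\mathfrak p=\mathrm{span}\{oe_i\}$. The map $u\mapsto u\circ\theta$ is then a
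unitary involution on sections, which anticommutes with $D_\hh$ by \eqref{dh}.
As $\phi$ is odd, it anticommutes with $\phi(D_\hh)$, which means that
$\kappa\circ\theta=-\kappa$.

The given half-space is $\{m:\langle m,v\rangle>0\}$ for a unique unit vector
$v\in o^\perp$, so $g$ commutes with $v$. The element $k=\omega v$ is a product
of an even number of unit vectors of $o^\perp$, hence lies in $K$, and
$kgk^{-1}=\omega g\omega^{-1}=\theta(g)$. By \eqref{equiv},
\[
\tr\kappa(g)=\tr\kappa(kgk^{-1})=\tr\kappa(\theta(g))=-\tr\kappa(g).\qedhere
\]
\end{proof}

\begin{lemma}\label{short}
There is $\delta>0$ with the following property. If $\gamma\in\Gamma$ and
$m\in\hh^n$ satisfy $\dist(m,\gamma\cdot m)\leq\delta$, then $\gamma$ preserves
a half-space whose boundary contains $m$.
\end{lemma}

\begin{proof}
Take $\delta<1$ smaller than the injectivity radius of $\Mci$ at every point of
the compact set $M_1$. We may assume $\gamma\neq1$. The segment from $m$ to
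$\gamma\cdot m$ projects to a geodesic loop of length at most $\delta$. This
loop is based outside $M_1$, so it lies in $Z$. Hence $\gamma$ preserves a
component of the preimage of $Z$, which is a horoball. In an upper half-space
model where this horoball is centered at infinity,
\[
\gamma\cdot(z,y)=(Az+b,y),\qquad A\in\mathrm{SO}(n-1),\quad b\in\rz^{n-1}.
\]
Since $\gamma$ has no fixed point, $\ker(A-1)\neq0$. The fixed space of a
rotation has even codimension and $n-1$ is even, so $\dim\ker(A-1)\geq2$.
Choose $e\neq0$ with $Ae=e$ and $e\perp b$. Then $\gamma$ preserves the
function $\langle z,e\rangle$, hence each half-space
$\{\langle z,e\rangle>a\}$, $a\in\rz$. One of these has $m$ on its boundary.
\end{proof}

\begin{proof}[Proof of the Main Theorem in case (2)]
We may assume that $\Mci$ is connected. Let $\delta$ be as in Lemma \ref{short}
and $\phi\in\cS_\delta$. Summation over $\Gamma$ maps $\cun_c(\hh^n)$ onto
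$\cun_c(\Mci)$ and intertwines $D_\hh$ with $D$. By Lemma \ref{speed} and
uniqueness, it intertwines their wave groups as well. So the kernel of
$\phi(D)$ is the locally finite sum
$\sum_{\gamma}\kappa(g^{-1}\gamma g')$, and its pointwise trace at the image of
$m=g\cdot o$ is
\[
\sum_{\gamma\in\Gamma,\ \dist(m,\gamma\cdot m)\leq\delta}
\tr\kappa(g^{-1}\gamma g).
\]
Every term is zero by Lemmas \ref{short} and \ref{reflect}. Thus
$\Tr(\chi\phi(D)\chi)=0$ for every smooth function $\chi$ of compact support.
Since $\phi(D)$ is of trace class by Lemma \ref{growth2}, we may let $\chi$
increase to $1$ and obtain $\Tr\phi(D)=0$. Proposition \ref{mellin} with $T=0$
completes the proof.
\end{proof}

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Self-adjointness and the number of eigenvalues}\label{sec-spec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

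Proposition \ref{growth} is much weaker than the Weyl laws of \cite{wlom}; see
also \cite{lp} for self-adjointness when $p>1$. We obtain it by separating
variables as in \cite{bar}, together with a weighted estimate of Agmon type and
the Poincar\'e inequality.

\begin{proof}[Proof of Proposition \ref{growth}]
Let $\beta>0$ be a lower bound for $|B|$. Shrink the collar so that
$\epsilon\leq1$ and $p\epsilon\leq\beta/2$, and then choose $\delta$ and $\tM$
as in Section \ref{sec-cusp}. Extend $w$ by the constant $\epsilon^{-p}$
outside $Z$, so that $w\geq1$ everywhere. On $Z$ we have $\partial_rw=pxw^2$,
and \eqref{cliff} and \eqref{normal} give
$D^2=-\partial_r^2+w^2B^2+pxw^2\nu B$. Hence for $v\in\cun_c(Z)$,
\[
\|Dv\|^2\geq\|\partial_rv\|^2+\|wBv\|^2-p\epsilon\|wBv\|\,\|wv\|
\geq\|\partial_rv\|^2+\tfrac12\|wBv\|^2 .
\]
Fix a smooth function $0\leq\chi\leq1$, equal to $1$ on $M_\delta$ and
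supported in $M_{2\delta}$. For $u\in\cun_c(\Mci)$ put $v=(1-\chi)u$ and
$\|u\|_D^2=\|Du\|^2+\|u\|^2=\|(D\pm i)u\|^2$. Since $[D,\chi]$ is bounded,
\begin{equation}\label{basic}
\|D(\chi u)\|+\|\partial_rv\|+\|Bv\|+\|wu\|\leq C\|u\|_D .
\end{equation}
This extends to the domain of the closure of $D$, which contains all compactly
supported $H^1$ sections.

\emph{Essential self-adjointness.} Let $u\in L^2$ satisfy $Du=\pm iu$ in the
sense of distributions, so that $u$ is smooth. We must show that $u=0$. For
$0<a'<a<\epsilon^p$, the function
\[
f=\max\big(\min(w^{-1},a)-a',\,0\big)
\]
is Lipschitz with compact support. Its differential vanishes almost everywhere
outside $U=\{aw>1\}$, and $|df|\leq px\leq pa^{1/p}$ on $U$. As
$(D\mp i)(fu)=c(df)u$, inequality \eqref{basic} gives
$\|wfu\|\leq Cpa^{1/p}\|u\|_{L^2(U)}$. Letting $a'\to0$ we find
\[
\|\min(1,aw)u\|\leq Cpa^{1/p}\|u\|_{L^2(U)}
\leq Cpa^{1/p}\|\min(1,aw)u\| .
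\]
For small $a$ this forces $u=0$.

\emph{Polynomial growth.} Let $\lambda$ be large. Since $dr=x^p\,d(1/x)$ and
$x\leq1$, the interval $\{r:w(r)\leq\lambda\}$ has length at most
$\lambda^{1/p}$. Divide it into $O(\lambda^{1+1/p})$ intervals $I$ of length at
most $1/\lambda$. Impose on $u\in\Dom(D)$ the following linear conditions:
\begin{itemize}
\item $\chi u$, viewed on $\tM$, is orthogonal to the eigensections of $\tD$
with eigenvalue in $[-\lambda,\lambda]$;
\item for each $I$, the section $\int_Iv(r)\,dr$ over $N$ is orthogonal to the
eigensections of $B$ with eigenvalue in $[-\lambda,\lambda]$.
\end{itemize}
By the Weyl law on the closed manifolds $\tM$ and $N$, there are
$O(\lambda^{n+1/p})$ conditions. The first set gives
$\lambda\|\chi u\|\leq\|D(\chi u)\|$. Write $v=v_1+v_2+v_3$, where $v_1$ is the
restriction of $v$ to $\{w>\lambda\}$, and $v_2,v_3$ are the components of
$v-v_1$ on which $|B|>\lambda$ and $|B|\leq\lambda$ respectively. Then
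\[
\lambda\|v_1\|\leq\|wu\|,\qquad\lambda\|v_2\|\leq\|Bv\|,\qquad
\lambda\|v_3\|\leq\|\partial_rv\| ,
\]
the last by the Poincar\'e inequality, because $v_3$ has mean zero on each $I$.
Adding the four inequalities and using \eqref{basic}, we get
$\lambda\|u\|\leq C\|u\|_D$.

On the spectral subspace of $D$ for $[-\mu,\mu]$ we have
$\|u\|_D\leq(\mu+1)\|u\|$. If $\lambda=2C(\mu+1)$, no nonzero element of this
subspace can satisfy all the conditions. Therefore
$\cN_D(\mu)=O(\mu^{n+1/p})$.
\end{proof}

\end{document}
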